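# Sharp free entropy asymptotics for DT-operators and triangular perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** DT-operators are known to have free entropy dimension 2, with or without microstates. We determine the next term. For every DT-operator $Z$ and a free circular element $Y$, we compute $\chi(Z+\sqrt t\,Y)$ up to an absolute additive constant. For the quasinilpotent DT-operator $T$ it is $-\frac12\log\log(1/t)+O(1)$. The free Fisher information of $T+\sqrt t\,Y$ has exact order $1/(t\log(1/t))$, so $\chi^*(T)=-\infty$. We also extend the dimension theorem, with a rate of optimal order, from diagonal to arbitrary perturbations $A+T$.

## 1. Setting and results

Let $(M,\tau)$ be a tracial von Neumann algebra, enlarged by free products when necessary. Let $D=D^*\in M$ be uniformly distributed on $[0,1]$, and let $A\in M$ be arbitrary. Let $G,Y$ be standard circular elements such that $W^*(A,D)$, $G$, $Y$ are $*$-free. With $e_i=1_{((i-1)/N,\,i/N]}(D)$, put
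$$T=\lim_{N\to\infty}\sum_{i<j}e_iGe_j,\qquad X=A+T,\qquad X_t=X+\sqrt t\,Y .$$
The limit is in norm, and we call $T$ the upper triangular part of $G$.

If $A=f(D)$, where $f\in L^\infty[0,1]$ has distribution $\mu$, then $X$ is a $\mathrm{DT}(\mu,1)$-operator. Its $*$-distribution depends only on $\mu$ [DH], and we write $Z$ for $X$ in this case. Up to $*$-distribution, every DT-operator is a scalar multiple of such a $Z$.

Entropies of a non-self-adjoint operator are those of its real and imaginary parts. Throughout,
$$0<t\le t_0:=e^{-16},\qquad L=\log(1/t).$$
The letter $C$ denotes absolute constants, and $C_A$ denotes constants depending only on $\|A\|$. The two free entropy dimensions, both at most 2, are
$$\delta^*(X)=2+\limsup_{t\to0}\frac{2\chi^*(X_t)}{L},\qquad \delta_0(X)=2+\limsup_{t\to0}\frac{2\chi(X_t:Y)}{L}.$$
By [V1], the conjugate variable of $X_t$ is $t^{-1/2}E_{W^*(X_t)}(Y^*)$. Put
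$$I_X(t)=\tfrac t2\,\Phi^*(X_t,X_t^*)=\|E_{W^*(X_t)}Y\|_2^2\le1 .$$
The definition of $\chi^*$ gives $\log(\pi e t_0)\le\chi^*(X_{t_0})<\infty$, and also
$$\chi^*(X_t)=\chi^*(X_{t_0})-\int_t^{t_0}I_X(s)\,\frac{ds}s\qquad(0\le t\le t_0).\tag{1.1}$$

### Previous results

Aagaard [Aa] proved $\delta^*(Z)=2$ by showing that $I_Z(t)\to0$, with no rate. Dykema, Jung and Shlyakhtenko [DJS] proved $\delta_0(Z)=2$, which is stronger because $\chi\le\chi^*$ [BCG]. Dykema and Tucci [DT] extended their method to other triangular variance profiles. These theorems determine the entropy up to an error $o(L)$.

Śniady [S1] computed $\chi(Z)$. It equals $-\infty$ whenever $\mu$ has infinite logarithmic energy, for example when $\mu$ has an atom. This gives no upper bound on $\chi^*(Z)$. Indeed, $\chi$ and $\chi^*$ can differ even when both are finite [O, J].

### New results

Define the smoothed logarithmic energy
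$$\mathcal E_\mu(r)=\tfrac12\iint\log(|z-w|^2+r^2)\,d\mu(z)\,d\mu(w).$$

**Theorem A.** *For every compactly supported probability measure $\mu$ on $\mathbb C$ and every $\mathrm{DT}(\mu,1)$-operator $Z$,*
$$\mathcal E_\mu(L^{-1/2})-C\ \le\ \chi(Z_t:Y)\ \le\ \chi(Z_t)\ \le\ \mathcal E_\mu(L^{-1/2})+C .$$
*In particular,*
$$\lim_{t\to0}\frac{\chi(Z_t)}{\log\log(1/t)}=-\frac12\sum_{z\in\mathbb C}\mu(\{z\})^2 .$$
*Moreover, $I_Z(t)\le C_A/L$.*

**Theorem B.** *Suppose $\operatorname{supp}\mu$ has an isolated point, as it does when $Z=T$. Then, as $t\to0$,*
$$\Phi^*(Z_t,Z_t^*)\asymp\frac1{t\log(1/t)},\qquad -\chi^*(Z_t)\asymp\log\log(1/t),$$
*with implied constants depending on $\mu$. Moreover, $\chi^*(Z)=-\infty$.*

**Theorem C.** *Let $A$ be arbitrary and $X=A+T$.*

1. *We have $\chi^*(X_t)\ge-C\log L-C_A$ and $I_X(t)\le C_A(\log L)/L$. In particular $\delta^*(X)=2$.*
2. *The free difference quotients of $(\operatorname{Re}X,\operatorname{Im}X)$ are closable. That is, $X$ has free Stein dimension 2 in the sense of [CN].*
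3. *If $W^*(A,D)$ is Connes embeddable, then $\chi(X_t:Y)\ge-\frac12\log L-C$. In particular $\delta_0(X)=2$.*

In Theorem C, $A$ need not be normal or triangular, or commute with $D$. Taking $A=0$ in Theorems A and B shows that the coefficient $\frac12$ in (3) and the order $\log L$ of the entropy bound in (1) are optimal. We do not determine the leading constants in Theorem B.

The lower bounds on both entropies come from one operator, the Jacobian of unitary conjugation in the directions transverse to the upper triangular operators. We estimate its determinant in §3 and apply the estimate in §§4–5. Theorem B needs a separate argument, given in §6.

## 2. Preliminaries

Write $\Delta$ for the Fuglede–Kadison determinant. We use three published results.

**(K1)** [AH] The Brown measure of $T+\varepsilon Y$ is uniform on the disc with centre $0$ and radius $(\log(1+\varepsilon^{-2}))^{-1/2}$.

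**(K2)** [S1] If $x$ has Brown measure $\nu$ and $\operatorname{od}(x)=\tau(x^*x)-\int|z|^2d\nu$, then
$$\chi(x)\le\iint\log|z-w|\,d\nu(z)\,d\nu(w)+\tfrac54+\log\big(\pi\sqrt{2\operatorname{od}(x)}\big).$$

**(K3)** [S2] For $k,n\ge1$, $\tau((T^{*k}T^k)^n)=n^{nk}/(nk+1)!$. Comparing moments shows that $T^{*k}T^k$ has the distribution of $(T^*T/k)^k$, and that $\|T^k\|=(e/k)^{k/2}$.

We also use two elementary properties of $T$. The first is *self-similarity*. Let $p$ be the spectral projection of $D$ for an interval of length $m$. In $(pMp,\tau/m)$, the element $pGp/\sqrt m$ is standard circular and free from $pD$. So $pTp$ is a copy of $\sqrt m\,T$.

The second is the estimate
$$\|e^{\gamma D}Te^{-\gamma D}\|\le\sqrt{2/\gamma}\qquad(\gamma>0).\tag{2.1}$$
To prove it, write $G=\ell_1+\ell_2^*$ with free creation operators satisfying $\ell_k^*e_i\ell_k=1/N$. This gives
$$\Big\|\sum_{i,j}w_{ij}e_iGe_j\Big\|\le\max_j\Big(\tfrac1N\sum_i|w_{ij}|^2\Big)^{1/2}+\max_i\Big(\tfrac1N\sum_j|w_{ij}|^2\Big)^{1/2}.$$
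Take $w_{ij}=1_{i<j}\,e^{-\gamma(j-i)/N}$ and let $N\to\infty$.

For $y$ in any tracial von Neumann algebra, put
$$F_\varepsilon(y)=\tfrac12\tau\log(y^*y+\varepsilon^2).$$
In a corner we always use the normalized trace. As $\varepsilon\downarrow0$, $F_\varepsilon(y)$ decreases to $\log\Delta(y)$. Also $F_\varepsilon(y^*)=F_\varepsilon(y)$, and $F_\varepsilon(\lambda y)\ge F_\varepsilon(y)+\log\lambda$ for $0<\lambda\le1$.

**Lemma 1.**

(a) *If $\|y-y'\|\le K\varepsilon$, then $|F_\varepsilon(y)-F_\varepsilon(y')|\le\log(1+K)$.*

(b) *If $y(z)$ is a polynomial in $z\in\mathbb C$, then $F_\varepsilon(y(0))\le\max_{|z|=1}F_\varepsilon(y(z))$. In particular, if $y+zy'$ has the same $*$-distribution for all $|z|=1$, then $F_\varepsilon(y+y')\ge\max(F_\varepsilon(y),F_\varepsilon(y'))$.*

(c) *If $y$ is block triangular for projections $p_1,\dots,p_k$ with sum $1$, then $F_\varepsilon(y)\ge\sum_i\tau(p_i)F_\varepsilon(p_iyp_i)$.*

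(d) *If $g$ is positive and invertible, then $F_\varepsilon(y)\le F_{\varepsilon\|g\|\|g^{-1}\|}(gyg^{-1})$.*

*Proof.* (a) We have $y^*y+\varepsilon^2\le(1+K)^2(y'^*y'+\varepsilon^2)$, and symmetrically. The logarithm is operator monotone.

(b) Let $v(z)$ be the column with entries $y(z)$ and $\varepsilon$. Then
$$\partial_z\partial_{\bar z}\,\tau\log(v^*v)=\tau\big((v^*v)^{-1}v'^*(1-v(v^*v)^{-1}v^*)v'\big)\ge0,$$
so the maximum principle applies. For the second claim, use the polynomials $y+zy'$ and $zy+y'$.

(c) Apply (b) to $\sum_{i\le j}z^{j-i}p_iyp_j$, which is unitarily conjugate to $y$ when $|z|=1$.

(d) Put $y'=gyg^{-1}$, $u=g^{-1}y'$ and $a=\varepsilon\|g^{-1}\|$. Then
$$y^*y+\varepsilon^2\le g(u^*u+a^2)g,\qquad uu^*+a^2\le g^{-1}(y'y'^*+a^2\|g\|^2)g^{-1}.$$
Take determinants and use $F_a(u)=F_a(u^*)$. ∎

## 3. The Jacobian

Let $\mathcal M=M\bar\otimes M^{\rm op}$, with trace $\sigma=\tau\otimes\tau$. The algebraic tensor product acts on $M$ by $(a\otimes b)\#v=avb$.

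Let $H_+$ and $H_-$ be the projections in $W^*(D)\bar\otimes W^*(D)=L^\infty([0,1]^2)$ given by the sets $\{s<u\}$ and $\{s>u\}$. They are the $L^2$-limits of $\sum_{i<j}e_i\otimes e_j$ and $\sum_{i>j}e_i\otimes e_j$, and $H_++H_-=1$. Define
$$R(y)=y\otimes1-1\otimes y,\qquad R_-(y)=H_-R(y)H_-,\qquad J(y)=H_-R(y)+H_+R(y)^* .$$
We regard $R_-(y)$ as an element of the corner $H_-\mathcal MH_-$.

Call $y$ *upper triangular* if the range of every $1_{[0,s]}(D)$ is invariant under $y$. In that case $H_-R(y)H_+=0$. The conjugate-linear $*$-automorphism $a\otimes b\mapsto b^*\otimes a^*$ exchanges $H_+$ and $H_-$, and sends $R(y)$ to $-R(y)^*$. Hence, for upper triangular $y$ and $y'$,
$$F_\varepsilon\big(H_-R(y)+H_+R(y')^*\big)=\tfrac12F_\varepsilon(R_-(y))+\tfrac12F_\varepsilon(R_-(y')).\tag{3.1}$$
In particular $F_\varepsilon(J(y))=F_\varepsilon(R_-(y))$.

Now split $[0,1]$ into consecutive intervals of lengths $m_i$, with spectral projections $p_i$, and put $y_i=p_iyp_i$. The projection $H_-$ is the sum of the projections $p_i\otimes p_j$ $(i>j)$ and $H_-(p_i\otimes p_i)$. If $y$ is upper triangular, then $R_-(y)$ is block triangular when these projections are ordered by $i-j$. Lemma 1(c) gives
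$$F_\varepsilon(R_-(y))\ge\sum_im_i^2F_\varepsilon(R_-(y_i))+2\sum_{i>j}m_im_jF_\varepsilon(y_i\otimes1-1\otimes y_j).\tag{3.2}$$
The idea of combining (K1) with a block decomposition comes from [DJS].

**Proposition 2.** *Let $0<\varepsilon\le e^{-1}$ and $r=(\log(1/\varepsilon))^{-1/2}$.*

(i) *For every $A$, $F_\varepsilon(J(A+T))\ge\log r-C$.*

(ii) *If $f$ has distribution $\mu$, then $F_\varepsilon(J(f(D)+T))\le\mathcal E_\mu(r)+C$.*

(iii) *Given $\mu$ and $\varepsilon$, there is an $f$ with distribution $\mu$ such that $F_\varepsilon(J(f(D)+T))\ge\mathcal E_\mu(r)-C$.*

*Proof.* (i) By Lemma 1(a) and (K1),
$$F_\varepsilon(T)\ge\log\Delta(T+\varepsilon Y)-\log3\ge\log r-C.\tag{3.3}$$
For $|z|=1$, replacing $T$ by $zT$ does not change its joint distribution with $(A,D)$. So Lemma 1(b) gives $F_\varepsilon(R(T))\ge F_\varepsilon(T)$.

Apply (3.2) to $T$ with two intervals of length $\frac12$. By self-similarity,
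$$F_\varepsilon(R_-(T))\ge\tfrac12F_\varepsilon(R_-(T))+\tfrac12F_\varepsilon(T)-\log\sqrt2 .$$
All the terms are finite, so
$$F_\varepsilon(R_-(T))\ge F_\varepsilon(T)-\log2\ge\log r-C.\tag{3.4}$$

Let $T_1,T_2$ be the upper triangular parts of two standard circular elements that are free from each other and from $W^*(A,D)$. Consider the polynomial
$$y(z)=\tfrac12\big(J(T_1)+iJ(T_2)\big)+zJ(A)+\tfrac{z^2}2\big(J(T_1)-iJ(T_2)\big).$$
Since $J$ is real-linear,
$$y(e^{i\theta})=e^{i\theta}J(A+T_1\cos\theta+T_2\sin\theta).$$
Hence $F_\varepsilon(y(e^{i\theta}))=F_\varepsilon(J(A+T))$ for every $\theta$. On the other hand,
$$y(0)=\tfrac12H_-R(T_1+iT_2)+\tfrac12H_+R(T_1-iT_2)^* .$$
Each of $(T_1\pm iT_2)/\sqrt2$ has the same joint distribution with $D$ as $T$ does. By (3.1), $F_\varepsilon(y(0))=F_\varepsilon(R_-(T)/\sqrt2)$. Lemma 1(b) and (3.4) prove (i).

(ii) Put $A=f(D)$, $Z=A+T$, $\gamma=\frac14\log(1/\varepsilon)$ and $g=e^{\gamma D}$. The positive element $g\otimes g^{-1}$ has condition number $\varepsilon^{-1/2}$, and it conjugates $R(Z)$ to $R(gZg^{-1})$. By (2.1), $\|gZg^{-1}-A\|\le Cr$. Since $\sqrt\varepsilon\le r$, parts (c), (d) and (a) of Lemma 1 give, in turn,
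$$F_\varepsilon(J(Z))\le F_\varepsilon(R(Z))\le F_r(R(gZg^{-1}))\le F_r(R(A))+C=\mathcal E_\mu(r)+C .$$

(iii) Tile the plane by a grid of half-open squares of side $r$. Let $B_1,\dots,B_k$ be the squares with $m_i=\mu(B_i)>0$. Choose $f$ with distribution $\mu$ so that it maps consecutive intervals of lengths $m_i$ into the $B_i$. Write $i\sim j$ if the closures of $B_i$ and $B_j$ meet.

Apply (3.2) to $Z=f(D)+T$. We compare each term with the contribution to $\mathcal E_\mu(r)$ of the corresponding pair of squares.

Suppose $i\not\sim j$. Lemma 1(b) lets us delete $p_iTp_i$ and $p_jTp_j$. So the value of $F_\varepsilon$ on this block is at least the $\mu\times\mu$-average of $\log|z-w|$ over $B_i\times B_j$. There $|z-w|\ge r$, so
$$\log|z-w|\ge\tfrac12\log(|z-w|^2+r^2)-\log\sqrt2 .$$

Suppose $i\sim j$, including the case $i=j$. Lemma 1(b) lets us keep only the terms involving $p_jTp_j$. By self-similarity, (3.3) and (3.4), the value on this block is at least $\log r+\frac12\log m_j-C$. On $B_i\times B_j$ we have $\frac12\log(|z-w|^2+r^2)\le\log(3r)$.

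The total loss is therefore at most
$$C+\sum_im_i\sum_{j\sim i}m_j\log(1/m_j)\le C+9/e.\qquad∎$$

With $J=J(X)$, define
$$q_X(\varepsilon)=\sigma\big(\varepsilon^2(JJ^*+\varepsilon^2)^{-1}\big)=\varepsilon\,\partial_\varepsilon F_\varepsilon(J).$$
This function is nondecreasing in $\varepsilon$. By (i),
$$q_X(\varepsilon)\log\frac1\varepsilon\le\int_\varepsilon^1q_X(s)\frac{ds}s=F_1(J)-F_\varepsilon(J)\le\tfrac12\log\log\frac1\varepsilon+C_A.\tag{3.5}$$
In particular $q_X(\varepsilon)\to0$, so $J(X)$ has dense range.

For $\varepsilon\le e^{-2}$ and the realization of $Z$ chosen in (iii), parts (ii) and (iii) give the better bound
$$\tfrac12q_Z(\varepsilon)\log\frac1\varepsilon\le F_{\sqrt\varepsilon}(J)-F_\varepsilon(J)\le\mathcal E_\mu(\sqrt2\,r)-\mathcal E_\mu(r)+C\le C.\tag{3.6}$$

## 4. Upper bounds on Fisher information

For a $*$-polynomial $P$ evaluated at $x$, define $\partial P,\bar\partial P\in\mathcal M$ to be its free difference quotients, so that
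$$P(x+v)=P(x)+\partial P\#v+\bar\partial P\#v^*+O(\|v\|^2).$$
The Leibniz rule gives
$$\partial P\,R(x)+\bar\partial P\,R(x)^*=R(P(x)).\tag{4.1}$$
This identity plays the role of the liberation gradient in [Aa]. Estimating Fisher information through approximate conjugate relations goes back to [Sh].

**Lemma 3.** *Let $\mathcal B\subset M$ be a von Neumann subalgebra containing $D$. Let $G'$ be a standard circular element free from $\mathcal B$, with upper triangular part $T'$. Let $b>0$ and $Q\in\mathcal B\bar\otimes\mathcal B^{\rm op}$.*

(a) *If $x\in\mathcal B+bG'$, then $|\sigma(\partial P\,Q)|$ and $|\sigma(\bar\partial P\,Q)|$ are at most $\|P(x)\|_2\|Q\|_2/b$.*

(b) *If $x\in\mathcal B+bT'$, the same bound holds for $|\sigma(\partial P\,H_+Q)|$ and $|\sigma(\bar\partial P\,H_-Q)|$.*

*Proof.* By $L^2$-density we may assume that $Q$ is an algebraic tensor. Suppose $x\in\mathcal B+b\,w\#G'$, where $w$ is an algebraic tensor over $\mathcal B$. The conjugate relation for $G'$ over $\mathcal B$, applied to $Q\#P(x)$, reads
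$$b\,\sigma(Q\,\partial P\,w)=\tau\big(G'^*(Q\#P(x))\big)=\langle P(x),Q^*\#G'\rangle .$$
By freeness, $\|Q^*\#G'\|_2=\|Q\|_2$.

For (a), take $w=1$. For (b), take $w=\sum_{i<j}e_i\otimes e_j$ and let $N\to\infty$. The bounds on $\bar\partial P$ follow in the same way from the conjugate relation for $G'^*$. ∎

**Proposition 4.** *For every $A$, $\ I_X(t)\le8\,q_X(t^{1/8})+C_A\,t^{1/4}$.*

*Proof.* Put $\delta=t^{1/4}$, $\varepsilon=t^{1/8}$ and $x=X_t$. Using free copies of $G$ and $Y$, realize
$$T=\sqrt{1-\delta^2}\,T_1+\delta T_2,\qquad Y=(Y_1+Y_2)/\sqrt2 .$$
Then $v=T-T_1$ has norm at most $C\delta$.

Let $R=R(A+T_1)$ and $J=J(A+T_1)$. The latter has the same $*$-distribution as $J(X)$. Set
$$Q=J^*(JJ^*+\varepsilon^2)^{-1}H_-,\qquad\Pi=H_--JQ=\varepsilon^2(JJ^*+\varepsilon^2)^{-1}H_- .$$
Then $\|Q\|\le1/(2\varepsilon)$ and $\|\Pi\|_2^2\le q_X(\varepsilon)$. The definition of $J$ gives
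$$1=RQ+H_-\Pi+H_+(1-RQ),\qquad0=R^*Q+H_+\Pi-H_-R^*Q .$$
Multiply these identities on the left by $\partial P$ and $\bar\partial P$ respectively, add them, and apply $\sigma$. We obtain $\sigma(\partial P)=s_1+s_2+s_3$, where
$$\begin{aligned}s_1&=\sigma\big((\partial P\,R+\bar\partial P\,R^*)Q\big),\\ s_2&=\sigma\big(\partial P\,H_-\Pi+\bar\partial P\,H_+\Pi\big),\\ s_3&=\sigma\big(\partial P\,H_+(1-RQ)-\bar\partial P\,H_-R^*Q\big).\end{aligned}$$

Assume $\|P(x)\|_2\le1$. Lemma 3(a) with $G'=Y$ gives $|s_2|\le2\sqrt{q_X(\varepsilon)/t}$. Lemma 3(b) with $T'=T_2$ gives $|s_3|\le C_A/(\delta\varepsilon)$.

In $s_1$, substitute
$$R=R(x)-R(v)-\sqrt{t/2}\,R(Y_1)-\sqrt{t/2}\,R(Y_2).$$
The resulting terms are bounded as follows.

- By (4.1), the term from $R(x)$ is at most $1/\varepsilon$.
- By Lemma 3(a) with $G'=Y$, the term from $R(v)$ is at most $C\delta/(\varepsilon\sqrt t)$.
- By Lemma 3(a) with $G'=Y_2$ and $b=\sqrt{t/2}$, the term from $R(Y_1)$ is at most $C/\varepsilon$. The term from $R(Y_2)$ is symmetric.

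Since $\sqrt{I_X(t)/t}$ is the $L^2$-norm of the conjugate variable,
$$\sqrt{I_X(t)}=\sqrt t\sup_{\|P(x)\|_2\le1}|\sigma(\partial P)|\le2\sqrt{q_X(\varepsilon)}+C_A\,t^{1/8}.\qquad∎$$

Proposition 4, (3.5) and (1.1) prove **Theorem C(1)**. The function $I_Z$ depends only on $\mu$, so for each $t$ we may use the realization in (3.6) with $\varepsilon=t^{1/8}$. This gives $I_Z(t)\le C_A/L$, the **last assertion of Theorem A**.

**Proof of Theorem C(2).** Suppose that $P_n(X)\to0$ in $L^2(M)$, and that $(\partial P_n,\bar\partial P_n)$, evaluated at $X$, tends to $(u,v)$ in $L^2(\mathcal M)^2$. We must show $u=v=0$.

The difference quotients in $(G,G^*)$ over $W^*(A,D)$ are closable, because conjugate variables exist [V1]. By block approximation of $T$, the element $P_n(X)$ lies in the domain of their closure, with image $(\partial P_nH_+,\bar\partial P_nH_-)$. Hence $uH_+=vH_-=0$.

Passing to the limit in (4.1) now gives
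$$(u+v)J(X)=uR(X)+vR(X)^*=0 .$$
Since $J(X)$ has dense range, $u+v=0$. Thus $u=(u+v)H_-=0$, and so $v=0$. ∎

## 5. Microstates

We give $M_n(\mathbb C)$ and $U(n)$ the Euclidean structure of the unnormalized Hilbert–Schmidt norm. Let $\ell(W)$ denote the strictly lower triangular part of a matrix $W$. Define a real-linear map on skew-Hermitian matrices by $K_Wa=\ell([W,a])$. Fix a matrix $A_n$ and put
$$\varphi(W)=\det(1+t^{-1}K_W^*K_W)^{1/2}\cdot1\big[\|\ell(W-A_n)\|_{HS}^2\le tn\big].$$

The next lemma takes the place of Dyson's formula for Schur decompositions, which is used in [S1, DJS]. Its proof is the classical bound for the volume of an algebraic set in a ball (see [YC]).

**Lemma 5.** *For every $W$, $\ \int_{U(n)}\varphi(V^*WV)\,dV\le e^{Cn^2}$, where $dV$ is Haar probability measure.*

*Proof.* Let $\psi(V)=t^{-1/2}\ell(V^*WV-A_n)$. Its derivative in the direction $Va$ is $t^{-1/2}K_{V^*WV}\,a$. So the integral, multiplied by $\operatorname{vol}U(n)$, is the $n^2$-dimensional volume of
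$$\Sigma=\{(V,\psi(V)):V\in U(n),\ \|\psi(V)\|_{HS}^2\le n\}.$$
This set lies in the ball of radius $\sqrt{2n}$ in a real space of dimension at most $3n^2$.

By the Cauchy–Binet formula, the volume element of $\Sigma$ is at most the sum of the absolute Jacobians of its projections onto the $n^2$-dimensional coordinate subspaces. There are at most $2^{3n^2}$ such projections.

Fix one of them. The regular preimages of a point are nondegenerate solutions of $2n^2$ real equations of degree at most 2 in the $2n^2$ real coordinates of $V$. Half of these equations are $V^*V=1$. By Bézout's theorem there are at most $2^{2n^2}$ such solutions.

A ball of radius $\sqrt{2n}$ in dimension $n^2$ has volume at most $(4\pi e/n)^{n^2/2}$. The area formula therefore gives
$$\operatorname{vol}\Sigma\le2^{5n^2}(4\pi e/n)^{n^2/2}.$$
Finally, $\operatorname{vol}U(n)=(2\pi)^{n(n+1)/2}/\prod_{j<n}j!\ \ge\ n^{-n^2/2}$. ∎

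**Proposition 6.** *If $W^*(A,D)$ is Connes embeddable, then $\chi(X_t:Y)\ge F_{\sqrt t}(J(X))-C$.*

*Proof.* Choose norm-bounded matrices $(A_n,D_n)$ converging to $(A,D)$ in $*$-moments. After a unitary conjugation and an $L^2$-small change, we may assume $D_n=\operatorname{diag}(1/n,\dots,n/n)$.

Let $G_n,Y_n$ be independent complex Ginibre matrices with entries of variance $1/n$. Let $T_n$ be the strictly upper triangular part of $G_n$, and put
$$W_n=A_n+T_n+\sqrt t\,Y_n .$$
The norms of all these matrices are bounded by a fixed constant with probability tending to one. For $T_n$, this follows from Jensen's inequality $\mathbb E\|T_n\|\le\mathbb E\|G_n\|$ and Gaussian concentration.

By asymptotic freeness [V2] and $L^2$-approximation of $T_n$ by block truncations, $(W_n,Y_n,D_n)\to(X_t,Y,D)$ in $*$-moments, in probability.

Define $J_n=H_-R(W_n)+H_+R(W_n)^*$ in $M_n\otimes M_n^{\rm op}=\operatorname{End}(M_n)$, where $H_\pm$ now project onto the strictly upper and strictly lower triangular matrices. Approximating $H_\pm$ in $L^2$ by block sums shows that $J_n\to J(X_t)$ in $*$-moments, in probability.

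For skew-Hermitian $a$ we have $J_na=K_{W_n}a+(K_{W_n}a)^*$. Hence $J_n^*J_n$ is the complexification of $2K_{W_n}^*K_{W_n}$. Also $\|\ell(W_n-A_n)\|_{HS}^2/(tn)\to\frac12$ in probability. Therefore, in probability,
$$n^{-2}\log\varphi(W_n)\to F_{\sqrt{2t}}(J(X_t))-\tfrac12\log(2t).$$
Since $\|J(X_t)-J(X)\|\le8\sqrt t$, Lemma 1(a) shows that for a suitable $C$ this limit is strictly greater than
$$h:=F_{\sqrt t}(J(X))-\tfrac12\log t-C .$$

Let $\Gamma_n$ be a microstate space for $X_t$ in the presence of $Y$, with a sufficiently large norm cutoff and any fixed degree and tolerance. Let
$$\Omega_n=\{W\in\Gamma_n:\varphi(W)\ge e^{n^2h}\}.$$
Then $\mathbb P(W_n\in\Omega_n)\to1$.

The entries of $W_n$ are independent complex Gaussians. Their variance is at least $1/n$ above the diagonal and equals $t/n$ elsewhere. So the density of $W_n$ is at most $(n/\pi)^{n^2}t^{-n(n+1)/2}$, and for large $n$,
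$$\operatorname{vol}\Omega_n\ge\tfrac12(\pi/n)^{n^2}t^{n(n+1)/2}.$$
The set $\Gamma_n$ is invariant under unitary conjugation. Hence Lemma 5 gives
$$e^{n^2h}\operatorname{vol}\Omega_n\le\int_{\Gamma_n}\varphi(W)\,dW=\int_{\Gamma_n}\int_{U(n)}\varphi(V^*WV)\,dV\,dW\le e^{Cn^2}\operatorname{vol}\Gamma_n .$$
It follows that
$$\liminf_n\big(n^{-2}\log\operatorname{vol}\Gamma_n+\log n\big)\ge h+\tfrac12\log t-C,$$
which proves the proposition. ∎

Propositions 6 and 2(i) prove **Theorem C(3)**.

**Proof of Theorem A.** The quantity $\chi(Z_t:Y)$ depends only on $\mu$ and $t$. So the lower bound follows from Propositions 6 and 2(iii) with $\varepsilon=\sqrt t$. The middle inequality holds by definition.

For the upper bound, put $r=L^{-1/2}$ and $k_r(z)=\frac12\log(|z|^2+r^2)$. Let $\nu$ be the Brown measure of $Z_t$, with potential
$$U(\lambda)=\log\Delta(Z_t-\lambda)=\int\log|z-\lambda|\,d\nu(z).$$
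Take $g=e^{LD/4}$. By (2.1), $\|gZ_tg^{-1}-A\|\le\sqrt8\,r+2t^{1/4}\le Cr$. Similarity invariance of $\Delta$ and Lemma 1(a) give
$$U(\lambda)\le\int k_r(\lambda-z)\,d\mu(z)+C.\tag{5.1}$$
Moreover,
$$k_r(z)\le\log\max(|z|,r)+\log\sqrt2=\int_0^{2\pi}\log|z-re^{i\theta}|\,\frac{d\theta}{2\pi}+\log\sqrt2 .$$
Use (5.1), then this inequality, then (5.1) again:
$$\int U\,d\nu\le\iint k_r(\lambda-z)\,d\nu(\lambda)\,d\mu(z)+C\le\iint U(z+re^{i\theta})\,\frac{d\theta}{2\pi}\,d\mu(z)+C\le\mathcal E_\mu(r)+C .$$
The last step also uses $k_r(z+re^{i\theta})\le k_r(z)+\log2$.

It remains to bound $\operatorname{od}(Z_t)$. The $*$-distribution of $A+z(T+\sqrt tY)$ is the same for all $|z|=1$. By Lemma 1(b),
$$u(\lambda):=U(\lambda)-\log\Delta(A-\lambda)\ge0\quad\text{a.e.}$$
Averaging over $z$ also gives $\tau(Z_t^n)=\tau(A^n)$ for all $n$, so $u$ vanishes for large $|\lambda|$. Integration by parts yields
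$$\int|z|^2\,d(\nu-\mu)=\frac2\pi\int_{\mathbb C}u\ge0 .$$
Since $\tau(Z_t^*Z_t)=\int|z|^2d\mu+\frac12+t$, we get $\operatorname{od}(Z_t)\le\frac12+t$. Now (K2) proves the upper bound.

Finally, bounded convergence gives $\mathcal E_\mu(r)/\log r\to\sum_z\mu(\{z\})^2$ as $r\to0$. Since $\log r=-\frac12\log L$, the limit formula follows. The bound on $I_Z$ was proved in §4. ∎

## 6. The matching lower bound on Fisher information

We prove that, if $\operatorname{supp}\mu$ has an isolated point, there is $\kappa>0$ such that
$$I_Z(t)\ge\kappa/L\quad\text{for all small }t.\tag{6.1}$$
Together with the upper bound $I_Z(t)\le C_A/L$ and (1.1), this proves **Theorem B**.

It is known that exact algebraic relations force large Fisher information (see [MSW]). We use the approximate relation $T^k\approx0$, with $k$ proportional to $L$. In this section $K$ denotes constants depending only on $\mu$, and $b_k=(e/k)^{k/2}$.

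**Step 1: normalization.** Translate so that the isolated atom is at $0$, and let $m$ be its mass. Choose $f$ to vanish on $[0,m]$ and to be bounded away from $0$ elsewhere. Put $p=1_{[0,m]}(D)$.

Since $I_{\lambda Z}(\lambda^2t)=I_Z(t)$ for $\lambda>0$, we may replace $Z$ by $Z/\sqrt m$. Then $N=pZp$ has the $*$-distribution of $T$ in $(pMp,\tau/m)$.

By (2.1), $Z'=(1-p)Z(1-p)$ is similar to arbitrarily small perturbations of a fixed invertible element of its corner. So it is invertible in that corner. Put
$$h=1+\sum_{n\ge0}N^n\,pZ(1-p)\,Z'^{-n-1},$$
with $h=1$ if $m=1$. The series converges by (K3). The element $h\in W^*(D,T)$ is invertible, and $Z=h(N+Z')h^{-1}$.

Let $k=2j+1$ be the largest odd integer with $t\le3^{-k/2}$. Then $t>3^{-k/2}/3$, and $k\sim2L/\log3$ as $t\to0$. Put $\rho=\sqrt{3/k}$.

By (K3), $\|N^n\|\rho^{-n}\le e^{1/(2\rho^2)}$ for all $n$, and $\|N^n\|\rho^{-n}\le2^{-n}$ for $n\ge4e/\rho^2$. Summing the Neumann series gives, for small $t$,
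$$\sup_{|\lambda|=\rho}\|(\lambda-Z)^{-1}\|\le\beta:=Kk^{3/2}e^{k/6}.$$
Since $\frac14\log3>\frac16$, we have $\sqrt t\,\beta\to0$. So on this circle the resolvent of $Z_t$ exists and has norm at most $2\beta$.

**Step 2: part of the noise can be recovered from $Z_t$.** For $y\in\{Z,Z_t\}$ and $v\in M$, define
$$\Psi(y)=\frac1{2\pi i}\oint_{|\lambda|=\rho}\lambda^k(\lambda-y)^{-1}d\lambda,\qquad\Psi'_y(v)=\frac1{2\pi i}\oint_{|\lambda|=\rho}\lambda^k(\lambda-y)^{-1}v(\lambda-y)^{-1}d\lambda .$$
Our choices give $\rho^{k+1}t\beta^3\le Kk^4b_k$. By the resolvent identity,
$$\|\Psi(Z_t)-\Psi(Z)-\sqrt t\,\Psi'_Z(Y)\|\le Kk^4b_k,$$
and
$$\sqrt t\,\|\Psi'_{Z_t}(v)-\Psi'_Z(v)\|\le Kk^4b_k\|v\|.\tag{6.2}$$
Also $\Psi(Z)=hN^kh^{-1}$ has norm at most $Kb_k$. Hence
$$\|\Psi(Z_t)-\sqrt t\,\Psi'_{Z_t}(Y)\|\le Kk^4b_k .$$

Let $\eta=E_{W^*(Z_t)}Y$, so that $\|\eta\|\le2$ and $I_Z(t)=\|\eta\|_2^2$. The conditional expectation is a contractive $W^*(Z_t)$-bimodule map. So the last inequality also holds with $\eta$ in place of $Y$. Subtracting the two inequalities and using (6.2), we obtain
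$$\|\Psi'_Z(Y-\eta)\|\le Kk^4b_k/\sqrt t\le Kk^4\Big(\frac{\sqrt3\,e}{2j}\Big)^j.\tag{6.3}$$
The last step uses $b_k\le b_{2j}$.

For $|\omega|=1$, with the convention $N^0=p$, put
$$S_\omega=\sum_{i=0}^{2j}\omega^iN^i\otimes N^{2j-i},\qquad S=(h\otimes h^{-1})\,S_1\,(h\otimes h^{-1})^{-1}.$$
Let $\tilde p=hph^{-1}$. Taking residues shows that $\tilde p\,\Psi'_Z(v)\,\tilde p=S\#v$.

Put $a=(5/(2j))^j$. Since $\sqrt3\,e/5<0.95$, (6.3) gives
$$\|S\#(Y-\eta)\|_2\le Kk^4(0.95)^j\,a.\tag{6.4}$$

**Step 3: $S$ has many large singular values.** Write $n(Q,a)=\sigma(1_{(a,\infty)}(|Q|))$. Since $\|T\|^2=e>5/2$, the number
$$\theta=\tau\big(1_{(5/2,\infty)}(T^*T)\big)$$
is positive. By (K3), the spectral projections of $|N^j|$ and $|N^{*j}|$ for $(\sqrt a,\infty)$ have trace $m\theta$. Hence
$$n(N^j\otimes N^j,a)\ge(m\theta)^2 .$$

All the $S_\omega$ have the same $*$-distribution, because $\omega N$ and $N$ do. Furthermore,
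$$N^j\otimes N^j=\frac1k\sum_{\omega^k=1}\omega^{-j}S_\omega .$$
The infimum of the $k$ projections $1_{[0,a]}(|S_\omega|)$ has trace at least $1-k\,n(S_1,a)$. On its range, $N^j\otimes N^j$ has norm at most $a$. Therefore $n(N^j\otimes N^j,a)\le k\,n(S_1,a)$.

Since $h$ does not depend on $t$, we conclude that
$$n(S,a/K)\ge n(S_1,a)\ge(m\theta)^2/k.\tag{6.5}$$

**Step 4: conclusion.** Let $\mathbf S$ be the bounded operator $v\mapsto S\#v$ on $L^2(M)$. By freeness, $\langle Q\#Y,Y\rangle=\sigma(Q)$ for every algebraic tensor $Q$ over $W^*(D,T)$. Taking $Q=(S^*S)^n$ shows that the spectral measure of $|\mathbf S|$ in the vector $Y$ is the distribution of $|S|$ under $\sigma$.

Let $\mathbf P=1_{(a/K,\infty)}(|\mathbf S|)$, with $K$ as in (6.5). Then (6.5) gives $\|\mathbf PY\|_2\ge m\theta/\sqrt k$, while (6.4) gives $\|\mathbf P(Y-\eta)\|_2\le Kk^4(0.95)^j$. Hence, for small $t$,
$$\sqrt{I_Z(t)}=\|\eta\|_2\ge\|\mathbf P\eta\|_2\ge\frac{m\theta}{\sqrt k}-Kk^4(0.95)^j\ge\frac{m\theta}{2\sqrt k}.$$
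Since $k\sim2L/\log3$, this proves (6.1). ∎
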